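\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\newcommand{\CWENO}{\ensuremath{\mathsf{CWENO}}}
\newcommand{\CWENOZ}{\ensuremath{\mathsf{CWENOZ}}}
\newcommand{\WENO}{\ensuremath{\mathsf{WENO}}}
\newcommand{\WENOZ}{\ensuremath{\mathsf{WENOZ}}}
\newcommand{\Poly}[1]{\mathbb{P}^{#1}}
\newcommand{\Hom}[1]{\mathbb{H}^{#1}}
\newcommand{\Prec}{P_{\mathsf{rec}}}
\newcommand{\Popt}{P_{\mathsf{opt}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mh}{\hat{m}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The exact order of accuracy of multidimensional Central WENOZ reconstructions}
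\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cravero, Semplice and Visconti gave sufficient conditions for a \CWENOZ\ reconstruction with $\epsilon\asymp\rho^{\mh}$, $\rho$ being the cell size, to reach its optimal order on cells that shrink to a fixed point. We determine the exact order in the maximum norm, in any dimension and for every stencil, every $\mh\ge0$, every power parameter and every quadratic global smoothness indicator $\tau$. This gives a necessary and sufficient condition for optimality. It admits parameters that were excluded before, and it shows that some admitted ones lose accuracy near critical points. Next, we identify optimal indicators $\tau$ for one-dimensional reconstructions of arbitrary order. Finally, we prove $L^1$ convergence at the optimal order of the semidiscrete schemes, for smooth solutions of one-dimensional nonlinear systems, under a bound on $\mh$ that is sharp for the usual fifth order schemes.

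\medskip\noindent{\bf MSC2010.} 65M08, 65M12, 65M20
\end{abstract}

\section{Introduction}\label{sec:intro}

A high order finite volume scheme for the hyperbolic system
\begin{equation}\label{eq:law}
\partial_t u+\nabla_x\cdot f(u)=0,\qquad x\in\mathbb R^n,
\end{equation}
evolves cell averages and obtains the point values needed by the fluxes from a reconstruction. The \WENO\ reconstruction \cite{JS} blends several polynomials, with nonlinear weights computed from their smoothness indicators. Its central version \CWENO\ \cite{LPR,CPSV} blends one polynomial of degree $G$ with some of lower degree $g$, and extends easily to unstructured meshes. The \CWENOZ\ reconstructions \cite{Cool,CSV} use in this setting the \WENOZ\ weights of \cite{BCCD}. These depend on a global smoothness indicator $\tau$, a power $\ell$ and a small parameter $\epsilon$.

A small $\epsilon$ is desirable near discontinuities, but it may spoil the optimal order $G+1$ near critical points. The choice $\epsilon\asymp\rho^{\mh}$ was studied in \cite{ABBM} for \WENO, in \cite{DB} for \WENOZ\ and in \cite{Kolb,CS,CPSV} for \CWENO. For \CWENOZ\ on Cartesian grids, Cravero, Semplice and Visconti \cite[Theorem 1]{CSV} proved that the order is $G+1$ if
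\begin{equation}\label{eq:old}
\mh\le 2M+1,\qquad \ell(2M+2-\mh)\ge G-g-1,\qquad \ell\big(\theta_1-\min\{\mh,2M\}\big)\ge G-g-1 .
\end{equation}
Here $M\le g$ is a degree up to which all the polynomials are accurate, and $\theta_1$ is the order of $\tau$ away from critical points. Sufficient conditions of the same kind were later obtained for adaptive order and boundary reconstructions \cite{SV,STP}.

In that theorem the function and the cell centre stay fixed as $\rho\to0$. For third order \WENOZ\ schemes, Li, Huang, Yan and Duan \cite{LHYD} showed that such an analysis can miss a loss of accuracy, which appears when the critical point lies elsewhere in the stencil. In the other direction, the weights are closer to the linear ones than the size of $\tau$ suggests, because the indicators are close to each other. One order is gained in this way in \cite[Lemma 6]{DB}, and more in \cite[Lemma 3.1]{Wu}. A different line of work redesigns the weights, taking for $\tau$ a squared undivided difference \cite{YC,BBMZ1}, or adding further nonlinear indicators in order to dispense with $\epsilon$ in one dimension \cite{BBMZ2}.

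In this paper we keep the \CWENOZ\ weights and compute their order exactly, uniformly in the position of the cell. Both of the observations above enter the answer. For $\mh<2g+2$, however, the worst case is found where the indicators are comparable to $\epsilon$, and this can be many cells away from a critical point. The main result is Theorem~\ref{th:main} in \S\ref{sec:analysis}. It needs no structure of the stencil and no restriction on $\mh$. One consequence is that, for $\mh\ge2$, every $\tau$ gives the optimal order on every regular mesh as soon as
\[
\mh\le 2g+2-\frac{2(G-g)}{\ell+1}.
\]
The same section contains an estimate at a fixed point, which includes \eqref{eq:old} and is exact for the one-dimensional reconstructions of \cite{CSV}.

In \S\ref{sec:optimal} we optimize $\tau$. The indicators proposed in \cite{CSV} remain the best linear combinations at orders 3 and 5, but not at order 7. In \S\ref{sec:scheme} we pass from the reconstruction to the convergence of the scheme. For instance, the fifth order scheme with $\ell=1$ and $\mh=5$ satisfies \eqref{eq:old}, but its order in $L^1$ is exactly $9/2$. Conclusions are drawn in \S\ref{sec:concl}, and Appendix~\ref{app} proves a linear stability estimate.

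\section{Analysis of $n$-dimensional \CWENOZ\ reconstructions}\label{sec:analysis}

\subsection{Definition and examples}

We consider a scalar function $u$. Fix finitely many disjoint, bounded, nonempty open sets $\hat\Omega_i\subset\mathbb R^n$, with $0\in\hat\Omega_0$. The stencil consists of the cells $\Omega_i=x_0+\rho\hat\Omega_i$, and we reconstruct in $\Omega_0$. We work with the rescaled function $v(y)=u(x_0+\rho y)-\bar u_0$, where $\bar u_0$ is the average of $u$ on $\Omega_0$. The averages of $v$ on the sets $\hat\Omega_i$, $i\ne0$, are the \emph{data}. They are also denoted by $v$, and they range over a finite-dimensional space $\VV$ with norm $|\cdot|$.

All polynomials in $y$ are normalized to have zero mean on $\hat\Omega_0$, by subtracting a constant. With this convention, $\Poly d$ is the space of polynomials of degree at most $d$, and $\Hom i$ that of the homogeneous ones of degree $i\ge1$. A map defined on $\VV$ acts on a polynomial through its data.

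Let $1\le g<G$ and put $r=g+1$. We are given linear maps $\Pi_0:\VV\to\Poly G$ and $\Pi_1,\dots,\Pi_m:\VV\to\Poly g$ that reproduce $\Poly G$ and $\Poly g$, respectively. The Jiang--Shu indicator is $I[P]=\|P\|^2$, where
\[
\langle P,Q\rangle=\sum_{|\beta|\ge1}\int_{\hat\Omega_0}\partial_\beta P\,\partial_\beta Q\dd y .
\]
In this section any other inner product on $\Poly G$ would do as well.

\begin{definition}\label{def:cwz}
Let $d_0,\dots,d_m>0$ have sum one, let $\ell\ge1$, and let $\epsilon=C_\epsilon\rho^{\mh}$ with $C_\epsilon>0$ and $\mh\ge0$. Let $T\neq0$ be a quadratic form on $\VV$ that vanishes on $\Poly g$. Put
\[
\Popt=\Pi_0v,\qquad P_k=\Pi_kv\quad(k\ge1),\qquad P_0=\frac1{d_0}\Big(\Popt-\sum_{k\ge1}d_kP_k\Big),
\]
and let $I_k=I[\Pi_kv]$ for $k\ge0$ and $\tau=|T(v)|$. The \CWENOZ\ reconstruction is
\[
\Prec=\sum_{k=0}^m\omega_kP_k,\qquad
\omega_k=\frac{d_k(1+\gamma_k^\ell)}{\sum_{i=0}^md_i(1+\gamma_i^\ell)},\qquad
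\gamma_k=\frac{\tau}{I_k+\epsilon}.
\]
Its error is $\mathcal E(u,\rho)=\sup_{\hat\Omega_0}|v-\Prec|$.
\end{definition}

We write $T(\cdot,\cdot)$ for the symmetric bilinear form of $T$.

\begin{example}
In \cite{CSV} the maps $\Pi_k$ are interpolation or constrained least squares operators, and
\begin{equation}\label{eq:lin}
T=\sum_{k=0}^m\lambda_kI_k,\qquad \sum_{k=0}^m\lambda_k=0 .
\end{equation}
This form vanishes on $\Poly g$, where all the indicators coincide.
\end{example}

\begin{example}[1D of accuracy $2r-1$]\label{ex:1d}
Let $\hat\Omega_i=(i-\frac12,i+\frac12)$ for $|i|\le r-1$, $G=2r-2$ and $m=r$. The map $\Pi_0$ interpolates all the averages, and $\Pi_k$ those of the cells $k-r,\dots,k-1$. Besides \eqref{eq:lin}, one can use the square $T_\Delta$ of the undivided difference of order $2r-2$ of the data, as in \cite{YC,BBMZ1}.
\end{example}

\subsection{Properties of the smoothness indicators}

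Averages over disjoint cells are linearly independent functionals on polynomials, by the Weierstrass theorem. So there is a smallest $K\ge G$ such that $\Poly K$ produces all the data in $\VV$. In Example~\ref{ex:1d}, $K=G$.

By \emph{smooth data} we mean the data of a function with $\|u\|_{C^{K+1}}\le A$ on a convex set containing the stencil. Constants may depend on $A$ and on the fixed ingredients of the reconstruction, but not otherwise on $u$, nor on $x_0$ or $\rho$. We always take $\rho$ small enough. Expand $u$ to degree $K$, and replace the remainder by a polynomial in $\Poly K$ of size $\OO(\rho^{K+1})$ with the same data. This shows that smooth data have the form
\begin{equation}\label{eq:taylor}
v=\sum_{i=1}^K\rho^iH_i\quad\text{in }\VV,\qquad H_i\in\Hom i\text{ bounded}.
\end{equation}
Moreover $v-\Popt=\OO(\rho^{G+1})$, both in $\VV$ and pointwise on $\hat\Omega_0$.

We set $\sigma=\mh/2$, $X_k=(I_k+\epsilon)^{1/2}$ and $X=X_0$. For $k\ge1$ and $j\ge1$ we let
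\[
e_k=P_k-\Popt,\qquad D_k=I_k-I_0=\langle e_k,2\Popt+e_k\rangle,\qquad W_j=\sum_{k=1}^md_kD_k^j\,e_k,
\]
and $E=\max_k\|e_k\|$. The linear maps $e_k$ vanish on $\Poly g$, so $E\le C\rho^r$ on smooth data.

The next definition measures the size of a quantity on those smooth data for which some indicator is $\OO(\epsilon)$.

\begin{definition}\label{def:theta}
For $1\le k\le m$ and $H=(H_1,\dots,H_K)$ with $H_i\in\Hom i$, let
\begin{equation}\label{eq:family}
v^k_\rho(H)=\sum_{i<r}\rho^{\max\{i,\sigma\}}H_i+\sum_{i\ge r}\rho^i(H_i-\Pi_kH_i).
\end{equation}
If $F$ is a polynomial map on $\VV$, then $F(v_\rho^k(H))$ is a finite sum of powers of $\rho$, whose coefficients are polynomials in $H$. We denote by $\vartheta(F)$ the smallest exponent whose coefficient is not identically zero for some $k$, with $\vartheta(0)=\infty$.
\end{definition}

Equivalently, $\vartheta(F)$ is the largest $a$ such that $F(v^k_\rho(H))=\OO(\rho^a)$ for all $k$, uniformly for bounded $H$. If $\mh\le2r$, the terms $\rho^i\Pi_kH_i$ can be inserted or removed by a bounded change of $H_1,\dots,H_g$. In that case we may therefore compute $\vartheta$ with the single family
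\[
v_\rho(H)=\sum_{i=1}^K\rho^{\max\{i,\sigma\}}H_i .
\]
Since $T(\Hom i,\Hom j)=0$ when $i,j<r$, this gives
\begin{equation}\label{eq:thetaT}
\vartheta(T)=\min\big\{\max\{i,\sigma\}+j:\ i\le j\le K,\ T(\Hom i,\Hom j)\ne0\big\}\qquad(\mh\le2r).
\end{equation}

\begin{lemma}\label{lem:size}
On smooth data, for all $\mh\geq0$ and $1\le j,k\le m$,
\[
\frac{\tau}{X_k^2}\le C\rho^{\vartheta(T)-\mh},\qquad \frac{\|W_j\|}{X_k^{2j}}\le C\rho^{\vartheta(W_j)-j\mh}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, $v=P_k+\sum_{i\ge r}\rho^i(H_i-\Pi_kH_i)$. The component of $P_k$ in $\Hom i$, $i<r$, is bounded by
\begin{equation}\label{eq:comp}
C\min\{\rho^i,X_k\}\le C\rho^{\max\{i,\sigma\}}X_k/\sqrt\epsilon .
\end{equation}
Thus $v=v_\rho^k(H')$, where $H_i'=\OO(X_k/\sqrt\epsilon)$ for $i<r$ and $H'_i=\OO(1)$ for $i\ge r$. As functions of $(H_1',\dots,H_g')$, the maps $T$ and $D_1,\dots,D_m$ are affine, and $e_1,\dots,e_m$ are constant. Hence
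\[
\tau\le C\rho^{\vartheta(T)}X_k/\sqrt\epsilon,\qquad \|W_j\|\le C\rho^{\vartheta(W_j)}(X_k/\sqrt\epsilon)^j .
\]
We conclude by using $X_k\ge\sqrt\epsilon$.
\end{proof}

Let $\NN=\Prec-\Popt$ be the nonlinear correction. From $d_0(P_0-\Popt)=-\sum_{k\ge1}d_ke_k$ we obtain the identity
\begin{equation}\label{eq:identity}
\NN=\frac{\tau^\ell\,\Phi}{1+\tau^\ell S},\qquad
\Phi=\sum_{k=1}^md_k\big(X_k^{-2\ell}-X^{-2\ell}\big)e_k,\qquad S=\sum_{k=0}^md_kX_k^{-2\ell}.
\end{equation}
Cancellations may occur in $\Phi$. The following lemma shows that $W_1,\dots,W_m$ account for all of them.

\begin{lemma}\label{lem:exp}
Let $\mh<2r$. Uniformly on smooth data, $X_k/X\to1$ and
\begin{gather}
\tau+|D_k|\le C\rho^r\min\{X,\rho\},\qquad
\|\NN\|\le C\Big(\frac{\tau}{X^2}\Big)^{\ell}\,\frac{E\max_k|D_k|}{X^2},\label{eq:basic}\\
\NN=\Big(\frac{\tau}{X^2}\Big)^{\ell}\bigg[\sum_{j=1}^m\binom{-\ell}{j}\frac{W_j}{X^{2j}}+o(1)\max_{j\le m}\frac{\|W_j\|}{X^{2j}}\bigg].\label{eq:exp}
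\end{gather}
\end{lemma}

\begin{proof}
We have $\rho^r=o(X)$, and $v=P+\OO(\rho^r)$ with $P\in\Poly g$ and $\|P\|\le C\min\{X,\rho\}$. The quadratic forms $T$ and $D_k$ vanish at $P$, which gives the first bound. In particular $\tau/X^2$ and $D_k/X^2$ tend to zero, so $X_k/X\to1$ and $\tau^\ell S\to0$. The second bound follows from \eqref{eq:identity} and the mean value theorem.

Since $X_k^2=X^2+D_k$, the binomial series gives $\Phi=X^{-2\ell}\sum_{j\ge1}\binom{-\ell}jW_jX^{-2j}$. Each $D_k$ is a root of $\prod_{i=1}^m(\xi-D_i)$, so the sequence $W_j$ satisfies the linear recurrence with this characteristic polynomial. Therefore $a_j=\|W_j\|X^{-2j}$ satisfies $a_{j+m}\le\eta\max_{0\le i<m}a_{j+i}$ for all $j\geq1$, with $\eta=o(1)$ independent of $j$. It follows that $a_j\le\eta^{\lfloor(j-1)/m\rfloor}\max_{i\le m}a_i$. The binomial coefficients grow polynomially, so the terms with $j>m$ add up to $o(1)\max_{i\le m}a_i$.
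\end{proof}

\subsection{Order of accuracy of a \CWENOZ\ reconstruction}

We can now state the main result. We write $a_+=\max\{a,0\}$.

\begin{theorem}\label{th:main}
For any reconstruction as in Definition~\ref{def:cwz}, let
\begin{equation}\label{eq:q}
q=\kappa+\ell\big(\vartheta(T)-\mh\big)_+,\qquad
\kappa=\begin{cases}\displaystyle\min_{1\le j\le m}\big(\vartheta(W_j)-j\mh\big)&\text{if }\mh<2r,\\ r&\text{if }\mh\ge2r.\end{cases}
\end{equation}
The order of the reconstruction is exactly $p=\min\{G+1,q\}$, in the following sense.
\begin{enumerate}
\item[(a)] On smooth data, $\mathcal E(u,\rho)\le C\rho^p$.
\item[(b)] For every $A>0$ there are $c>0$ and polynomials $u_\rho$ in $x-x_0$, of degree at most $K+1$ and with coefficients bounded by $A$, such that $\mathcal E(u_\rho,\rho)\ge c\rho^p$ for all small $\rho$.
\end{enumerate}
In particular, the optimal order $G+1$ is achieved if and only if $q\ge G+1$.
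\end{theorem}

For (a) it suffices to show that $\|\NN\|\le C\rho^p$. If $q\ge G+1$, then (b) holds with a monomial of degree $G+1$, because $\Prec$ has degree at most $G$. If $q<G+1$, it suffices to find an arbitrarily small $H$ such that $\|\NN\|\ge c\rho^q$ on the data $v^k_\rho(H)$ or $v_\rho(H)$. Indeed, in the variable $x-x_0$ these polynomials have coefficients $\OO(|H|)$.

We denote by $\bar T(H)$ and $\bar W_j(H)$ the coefficients of $\rho^{\vartheta(T)}$ and $\rho^{\vartheta(W_j)}$ along the family in use. The proof is split according to the size of $\mh$.

\begin{proof}[Proof for $\mh<2r$]
Here $\vartheta(T)\ge\sigma+r>\mh$ by \eqref{eq:thetaT}. Part (a) follows by inserting Lemma~\ref{lem:size} in \eqref{eq:exp}.

For (b), let $\mathcal J$ be the set of indices that attain the minimum in \eqref{eq:q}. A product of nonzero polynomials is nonzero, so there is an $H$ with $\bar T(H)\ne0$ and $\bar W_j(H)\ne0$ for all $j\in\mathcal J$. Take $v=v_\rho(aH)$ with $a>0$. Then $X^2/\rho^{\mh}$ tends to $c_a=C_\epsilon+a^2\|\sum_{i\le\sigma}H_i\|^2$, and \eqref{eq:exp} yields
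\[
\lim_{\rho\to0}\rho^{-q}\NN=\Big(\frac{a^2|\bar T(H)|}{c_a}\Big)^{\ell}\sum_{j\in\mathcal J}\binom{-\ell}{j}\frac{a^{2j+1}}{c_a^{\,j}}\,\bar W_j(H).
\]
For all small $a$ the term with the smallest $j$ dominates, so the limit is not zero.
\end{proof}

\begin{proof}[Proof for $\mh\ge2r$]
By \eqref{eq:identity}, $\|\NN\|\le CE\min\{1,\max_{k\ge0}\gamma_k^\ell\}$. Recall that $v=\Popt+\OO(\rho^{G+1})$. If $\|\Popt\|\le\rho^{G+1}$, then $E=\OO(\rho^{G+1})$ and we are done. Otherwise $I_1\le CI_0$, so that $\gamma_0\le C\gamma_1$, and Lemma~\ref{lem:size} gives $\|\NN\|\le C\rho^q$. This proves (a).

For (b), consider a polynomial $Z=H_r-\Pi_kH_r$ with $0\ne H_r\in\Hom r$, and let $\mathcal K=\{i\ge1:\Pi_iZ=0\}$. Then $k\in\mathcal K$, $\Pi_0Z=Z\ne0$, and $e_i(Z)=-Z$ for all $i\in\mathcal K$.

Suppose that $\mh>2r$. Choose $k$ and an arbitrarily small $H$ such that $\bar T(H)\ne0$ and $H_r\ne0$. The data $v=v^k_\rho(H)$ satisfy $v=\rho^r(Z+o(1))$ and $X_k^2\asymp\epsilon$. Hence $S\asymp\epsilon^{-\ell}$. For $i\notin\mathcal K$, including $i=0$, we have $X_i\asymp\rho^r$ and thus $X_i^{-2\ell}=o(S)$. Therefore
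\[
\NN=-\rho^r\big(Z+o(1)\big)\frac{\tau^\ell S}{1+\tau^\ell S},\qquad \tau^\ell S\asymp\rho^{\ell(\vartheta(T)-\mh)},
\]
and $\|\NN\|\asymp\rho^q$.

Suppose finally that $\mh=2r$. Let $\Phi_*$ be the map $\Phi$ on $\Poly r$, with $\epsilon$ replaced by $C_\epsilon$. It is real analytic, and it is not identically zero because
\[
\lim_{a\to\infty}a^{-1}\Phi_*(aZ)=-C_\epsilon^{-\ell}\sum_{i\in\mathcal K}d_i\,Z\neq0 .
\]
So there are arbitrarily small $H$ with $\bar T(H)\ne0$ and $\Phi_*(H_1+\dots+H_r)\ne0$. On the data $v_\rho(H)$ we have $\|\Phi\|\asymp\rho^{r-2r\ell}$, $S\asymp\rho^{-2r\ell}$ and $\tau\asymp\rho^{\vartheta(T)}$, with $\vartheta(T)\ge2r$. Again $\|\NN\|\asymp\rho^q$.
\end{proof}

\begin{remark}
On uniform Cartesian grids there is also a single $u\in C_c^\infty$ whose maximum norm error is not $\OO(\rho^{p'})$ for any $p'>p$. Take disjoint balls in a bounded set, and cutoffs $\chi_i$ supported in them and equal to one near their centres. Choose $A_i$ so small that the polynomials in (b), centred anywhere in the $i$th ball, satisfy $\|\chi_iu_\rho\|_{C^i}\le2^{-i}$. Then choose $\rho_i\to0$ so small that (b) holds at $\rho_i$ with $c\ge\rho_i^{1/i}$, for a stencil contained in $\{\chi_i=1\}$. The function $u=\sum_i\chi_iu_{\rho_i}$ has error at least $\rho_i^{p+1/i}$ on the grid of size $\rho_i$.
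\end{remark}

The exponent $\kappa$ is explicit as soon as some $P_k$ fails to reproduce the mean gradient on $\Omega_0$ of some polynomial of degree $r$. For the Jiang--Shu indicator this means that
\begin{equation}\label{eq:N}
\langle H_1,e_k(H_r)\rangle\ne0\qquad\text{for some }k,\ H_1\in\Hom1,\ H_r\in\Hom r .
\end{equation}

\begin{corollary}\label{cor}
Let $\mh<2r$ and $s=\max\{1,\mh/2\}$. Then $\kappa\ge2r+s-\mh$, with equality under \eqref{eq:N}. The order is $G+1$, for every $T$, if
\begin{equation}\label{eq:universal}
(\ell+1)(r+s-\mh)\ge G-g .
\end{equation}
This condition is also necessary if \eqref{eq:N} holds and $T(\Hom1,\Hom r)\ne0$.
\end{corollary}

\begin{proof}
Along $v_\rho(H)$ we have $e_k=\OO(\rho^r)$ and $D_k=\OO(\rho^{r+s})$. Hence $\vartheta(W_j)-j\mh\ge r+j(r+s-\mh)$, and the right-hand side is smallest for $j=1$. For $v=\rho^sH_1+\rho^rH_r$ we find, since $s<r$,
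\begin{equation}\label{eq:squares}
\langle H_1,W_1\rangle=2\rho^{2r+s}\sum_kd_k\langle H_1,e_k(H_r)\rangle^2+o(\rho^{2r+s}).
\end{equation}
This gives equality under \eqref{eq:N}. Finally, \eqref{eq:thetaT} shows that $\vartheta(T)\ge r+s$, with equality if $T(\Hom1,\Hom r)\ne0$.
\end{proof}

\begin{remark}[General meshes]\label{rem:mesh}
The sufficiency of \eqref{eq:universal} also follows directly from \eqref{eq:basic}. The constants there depend on the cells only through the diameter of the rescaled stencil, the norms of $\Pi_k$ and $T$, and the constants of equivalence between $\|\cdot\|$ and the norm of the coefficients. Thus \eqref{eq:universal} gives order $G+1$ in the maximum norm on every family of meshes, structured or not, on which these quantities are bounded and $m$ and the $d_k$ are fixed. If $\tau=\sum_{k\ge1}I[P_k-\Popt]$, then $\tau=\OO(\rho^{2r})$, and \eqref{eq:basic} shows that $(2\ell+1)(r-\mh/2)\ge G-g$ is enough on such meshes.
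\end{remark}

We close this section with the setting of \cite{CSV}, in which $u\in C^\infty$ and $x_0$ are fixed. For $1\le\nu\le r$, let
\begin{align*}
\theta_\nu&=\min\{i+j:\ i,j\ge\nu,\ T(\Hom i,\Hom j)\ne0\},\\
q_\nu&=r+\big[r+\nu-\min\{2\nu,\mh\}\big]+\ell\big[\theta_\nu-\min\{2\nu,\mh\}\big].
\end{align*}

\begin{proposition}\label{prop:point}
Let $\mh<2r$. For fixed $u$ and $x_0$, the error is $\OO(\rho^{\min\{G+1,q_1,\dots,q_r\}})$, with a constant that depends on $u$ and $x_0$. This exponent is attained by some polynomial $u$, provided that the spaces $e_k(\Hom r)$ span $\Poly r$ and $W_1$ does not vanish identically on $\Hom r$.
\end{proposition}

\begin{proof}
Let $\nu$ be the lowest positive order of a nonzero derivative of $u$ at $x_0$ if that is less than $r$, and $\nu=r$ otherwise. Then $X^2\asymp\rho^{\min\{2\nu,\mh\}}$, $D_k=\OO(\rho^{r+\nu})$ and $\tau=\OO(\rho^{\theta_\nu})$. So \eqref{eq:basic} gives $\NN=\OO(\rho^{q_\nu})$.

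Conversely, let $q_\nu<G+1$ and take $v=\sum_{\nu\le i\le\theta_\nu}\rho^iH_i$. The coefficient of $\rho^{2r+\nu}$ in $W_1$ is a nonzero polynomial in $H$. For $\nu<r$ this follows as in \eqref{eq:squares}, with $H_\nu$ in place of $H_1$, and for $\nu=r$ it is assumed. Choose $H$ so that this coefficient, $H_\nu$, and the coefficient of $\rho^{\theta_\nu}$ in $T$ are all nonzero. The term $j=1$ then dominates in \eqref{eq:exp}, and $\|\NN\|\asymp\rho^{q_\nu}$. If no $q_\nu$ is less than $G+1$, use a monomial of degree $G+1$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:point} contains \cite[Theorem 1]{CSV}. Under \eqref{eq:old} the first bracket in $q_\nu$ is at least $1$. The second is at least $\theta_1-\min\{2M,\mh\}$ if $\nu\le M$, and at least $2M+2-\mh$ if $\nu>M$. Hence every $q_\nu$ is at least $G+1$. The inclusion is strict. For example, since $\theta_\nu\geq r+\nu$, the eleventh order reconstruction with $\ell=2$ admits $\mh=9$ for every $T$, whereas \eqref{eq:old} with the indicator of \cite{CSV} stops at $\mh=7$.
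\end{remark}

\section{Optimal \CWENOZ\ reconstructions}\label{sec:optimal}

\subsection{\CWENOZ\ in one spatial dimension}

We consider Example~\ref{ex:1d}. Let $w_k$ be the monic polynomial whose zeros are the $r+1$ cell edges of the $k$th substencil. Its derivative has zero average on each cell of that substencil, so
\begin{equation}\label{eq:nodal}
e_k(y^r)=-\frac{w_k'}{r+1}.
\end{equation}
The points $\pm\frac12$ are consecutive simple zeros of $w_k$. Hence $\langle y,w_k'\rangle=w_k'(\frac12)-w'_k(-\frac12)\ne0$, and \eqref{eq:N} holds. Theorem~\ref{th:main} now reads
\begin{equation}\label{eq:q1d}
q=r+\big(r-\mh/2\big)_++\ell\big(\vartheta(T)-\mh\big)_+\qquad(\mh\ge2),
\end{equation}
and the order is optimal for $\mh\le2$.

The polynomials \eqref{eq:nodal} form a basis of $\Poly r$. Indeed, $\sum_kc_kw_k'=0$ implies $\sum_kc_kw_k=0$, since all the $w_k$ vanish at $\frac12$. Evaluating at $\frac32,\frac52,\dots$ then gives $c_1=c_2=\dots=0$.

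Each exponent in $T(v^k_\rho(H))$ contains at most one term $\max\{i,\sigma\}$ with $i<r$. So $\vartheta(T)-\mh$ is continuous and strictly decreasing in $\mh$. Consequently the order is $2r-1$ precisely when $\mh$ does not exceed a threshold $\mh^*(T)$. The best indicator is the one with the largest threshold. Let
\[
\mh_0=2r-\frac{2(r-1)}{\ell+1},\qquad \mh_1=2r-\frac{2(r-1)}{2\ell+1},\qquad \mh_2=4r-4-\frac{r-1}{\ell}.
\]

\begin{theorem}\label{th:opt}
In the setting of Example~\ref{ex:1d}, the following hold.
\begin{enumerate}
\item[(i)] Every $T$ has $\mh^*(T)\ge\mh_0$.
\item[(ii)] Up to a factor, exactly one nonzero form $T^*$ of type \eqref{eq:lin} satisfies $T^*(\Poly{r-1},\Poly r)=0$. If $2\ell\ge r-2$, then $\mh^*(T^*)\ge\mh_1$, with equality when $T^*(y^r)\ne0$, and every form \eqref{eq:lin} that is not a multiple of $T^*$ has $\mh^*<\mh_1$.
\item[(iii)] If $r\ge3$, then $\mh^*(T_\Delta)=\mh_2$, and every $T$ that is not a multiple of $T_\Delta$ has $\mh^*<\mh_2$.
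\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is \eqref{eq:universal}.

(ii) For a form \eqref{eq:lin} and $P\in\Poly{r-1}$ we have $T(P,y^r)=\langle P,\sum_{k\ge1}\lambda_ke_k(y^r)\rangle$. The orthogonal complement of $\Poly{r-1}$ in $\Poly r$ is a line, and \eqref{eq:nodal} is a basis. So the condition determines $\lambda\ne0$ up to a factor. The polynomial $\sum_{k\ge1}\lambda_ke_k(y^r)$ then has degree exactly $r$, and its leading coefficient is $\lambda_0$. Thus $\lambda_0\ne0$.

We check that $T^*\ne0$. Let $\phi_\pm$ be the data equal to one in the cell $\pm(r-1)$ and zero elsewhere. No substencil contains both cells, so $T^*(\phi_+,\phi_-)=\lambda_0\langle\Pi_0\phi_+,\Pi_0\phi_-\rangle$. Here $\Pi_0\phi_\pm$ is a nonzero multiple of $w'(y\pm\frac12)$, with $w(y)=\prod_{|i|<r}(y-i)$. The vector $V=(w'',w''',\dots,w^{(2r-1)})$ satisfies $V(y\pm\frac12)=e^{\pm Q/2}V(y)$, where $Q$ is the shift matrix, of norm one. Therefore
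\[
\big\langle w'(y+\tfrac12),w'(y-\tfrac12)\big\rangle=\int_{-1/2}^{1/2}\Big(|\cosh(Q/2)V|^2-|\sinh(Q/2)V|^2\Big)\dd y>0,
\]
because $2-\cosh\frac12>\sinh\frac12$.

Now let $\mh=\mh_1$, so that $(2\ell+1)(r-\sigma)=r-1$. The hypothesis $2\ell\ge r-2$ means that $\sigma\ge r-1$. By \eqref{eq:thetaT}, $\vartheta(T^*)\ge\min\{2r,\sigma+r+1\}=2r$, with equality if $T^*(y^r)\ne0$. Then \eqref{eq:q1d} gives $q\ge2r-1$, with equality in the same case. Any other form \eqref{eq:lin} has $\vartheta(T)=\sigma+r<2r$, and so $q<2r-1$.

(iii) Let $\mh=\mh_2$, so that $r\le\sigma<G$. In \eqref{eq:family}, $H_G$ carries the power $\rho^G$ and all other $H_i$ carry lower powers. Hence $\vartheta(T)\le2G$, with equality if and only if $T$ depends only on the leading coefficient of $\Popt$. This happens exactly for the multiples of $T_\Delta$. By \eqref{eq:q1d}, $q=2r-1$ in that case and $q<2r-1$ otherwise.
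\end{proof}

\paragraph{CWENOZ3.}
Here $T^*=I_1+I_2-2I_0=-\frac53T_\Delta$, which is the indicator of \cite{CSV}; see also \cite{LHYD} for the uniqueness of this form. The exact order is
\begin{equation}\label{eq:cwz3}
p=\min\big\{3,\ 2+(2\ell+1)(2-\mh/2)_+\big\}.
\end{equation}

\paragraph{CWENOZ5.}
From \eqref{eq:nodal} we compute, for $k=1,2,3$,
\begin{equation}\label{eq:values}
\langle y,e_k(y^3)\rangle=-2,\ 1,\ -2,\qquad e_k(y^3)\big|_{y=1/2}=-\tfrac32,\ \tfrac12,\ -\tfrac12 .
\end{equation}
Together with symmetry, this gives $T^*=I_1+4I_2+I_3-6I_0$, again as in \cite{CSV}. Since $T^*(y^3)=-1443/10$, the exact order is
\[
p=\min\big\{5,\ 3+(2\ell+1)(3-\mh/2)_+\big\}.
\]
The choice $\ell=1$, $\mh=5$ satisfies \eqref{eq:old}. It has order $5$ at each fixed point, but order $9/2$ in the maximum norm.

\paragraph{Higher orders.}
For $r=4$, the product $\langle y^2,e_k(y^4)\rangle$ equals $-238/5$ for $k=1,4$ and $22/5$ for $k=2,3$. Using symmetry as before, we obtain
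\[
T^*=11I_1+119I_2+119I_3+11I_4-260I_0 .
\]
On $y^4$ one has $I_0=87617/140$, $I_1=I_4=38391/20$ and $I_2=I_3=3399/20$, so $T^*(y^4)\ne0$. For $\ell=2$ the threshold is thus $34/5$. The form $-I_1-3I_2+3I_3+I_4$ of \cite{CSV} has $\vartheta(T)=\sigma+4$ for $3\le\sigma\le4$. For $\ell=2$ its threshold is $6$, and its order at the value $\mh=7$ allowed by \eqref{eq:old} is $11/2$. Table~\ref{tab} collects the bounds up to order eleven.

\begin{table}[ht]
\centering
\caption{Values of $\mh$ up to which the order is optimal, for $\ell=2$. The first row refers to a fixed point, the others to the maximum norm. The last row and the first three entries for $T^*$ are exact thresholds.}\label{tab}
\medskip
\begin{tabular}{|l|ccccc|}\hline
order $2r-1$&3&5&7&9&11\\\hline
conditions \eqref{eq:old}, indicators of \cite{CSV}&3&5&7&13/2&7\\
every $T$&10/3&14/3&6&22/3&26/3\\
$T^*$&18/5&26/5&34/5&42/5&10\\
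$T_\Delta$&18/5&7&21/2&14&35/2\\\hline
\end{tabular}
\end{table}

\begin{remark}
Proposition~\ref{prop:point} is exact in Example~\ref{ex:1d}, for every $r$ and $T$. Since \eqref{eq:nodal} is a basis, we only need $D_k(y^r)\ne0$ for some $k$. For $r=2,3$ this follows from $T^*(y^r)\ne0$. For $r\ge4$, the derivative of order $r-1$ of $\Pi_1y^r$ is $-r!\,(r-1)/2$, so $I_1\ge\frac94(r!)^2$, while $I_0\le(r!)^2\sum_{j\ge0}4^{-j}=\frac43(r!)^2$.
\end{remark}

\subsection{\CWENOZ3 in two spatial dimensions}

Take a $3\times3$ block of square cells. Let $\Popt$ be the quadratic constrained least squares fit, and $P_1,\dots,P_4$ the linear fits on the four $2\times2$ blocks. The indicator of \cite{CSV} is $T=I_1+I_2+I_3+I_4-4I_0$. It is invariant under $y\mapsto-y$, so $T(\Hom1,\Hom2)=0$. For $v=y_1^2$ we have $P_k=\pm y_1$, $I_k=1$ and $I_0=13/3$. Hence \eqref{eq:N} holds, and $\vartheta(T)=4$ for $2\le\mh\le4$. The exact order is again \eqref{eq:cwz3}, and it equals $3$ if and only if $\mh\le4-2/(2\ell+1)$.

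\section{Convergence of the semidiscrete schemes}\label{sec:scheme}

A scheme divides flux differences by $\rho$, so the accuracy of a nonlinear reconstruction does not automatically pass to the numerical solution. We show that no order is lost in $L^1$.

Let $n=1$, and let $u$ be a smooth $1$-periodic solution of the system \eqref{eq:law} on $[0,t_f]$. We assume that, near the range of $u$, the flux is smooth and $f'=R\Lambda R^{-1}$, with $R$ and the diagonal matrix $\Lambda$ real and smooth. Let $\rho=1/N$ and $x_j=j\rho$, and let $\bar u_j(t)$ be the exact cell averages. The scheme is
\begin{equation}\label{eq:scheme}
\frac{\mathrm dU_j}{\mathrm dt}=-\frac{F(U^-_{j+1/2},U^+_{j+1/2})-F(U^-_{j-1/2},U^+_{j-1/2})}{\rho},\qquad U_j(0)=\bar u_j(0).
\end{equation}
The left and right values $U^\mp$ come from the reconstruction of Example~\ref{ex:1d}, applied to each component. The flux is of local Lax--Friedrichs type,
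\[
F(a,b)=\tfrac12\big(f(a)+f(b)\big)-\tfrac12\alpha(a,b)(b-a),
\]
where the scalar $\alpha$ is Lipschitz and positive for $a,b$ near the range of $u$. These assumptions cover the Euler equations away from vacuum. We write $\|z\|_1=\rho\sum_{j=1}^N|z_j|$ and $\|z\|_\infty=\max_j|z_j|$.

Throughout this section $2\le\mh<2r$, and
\[
\mu=r-\sigma,\qquad \chi=\min\{\vartheta(T),2r\}-\mh,\qquad \bar q=r+\mu+\ell\chi,\qquad \bar p=\min\{2r-1,\bar q\}.
\]
By \eqref{eq:thetaT}, $\mu\le\chi\le2\mu$. We have $\bar q\le q$, with equality unless $T$ vanishes on all of $\Poly r$.

\begin{theorem}\label{th:scheme}
Assume that $\bar q\ge2r-1$ or that $\mh\le2r-1$. Then, for small $\rho$, the solution of \eqref{eq:scheme} exists on $[0,t_f]$ and
\[
\max_{0\le t\le t_f}\|U(t)-\bar u(t)\|_1\le C\rho^{\bar p}.
\]
In particular the scheme has order $2r-1$ for every $T$ if $\mh\le\mh_0$, and for $T^*$ if $2\ell\ge r-2$ and $\mh\le\mh_1$.
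\end{theorem}

Either assumption implies $\bar p\ge r+1$. The proof follows the classical route of consistency and linearized stability \cite{Strang}. Its main ingredient is that the total variation of $\NN$ obeys the bound $C\rho^{\bar q}$, just as its maximum does, however many critical points $u$ has.

\subsection{Regularity of the nonlinear correction}

\begin{lemma}\label{lem:reg}
Let $u$ be a smooth periodic scalar function, and let $v(x)$ be its data for $x_0=x$. With constants that depend on $u$ only through bounds on finitely many derivatives, the following hold.
\begin{enumerate}
\item[(i)] $\int_0^1\|\frac{\mathrm d}{\mathrm dx}\NN(v(x))\|\dd x\le C\rho^{\bar q}$.
\item[(ii)] If $z\in\VV$ and $|z|=\OO(\rho^a)$ with $a\ge r$, then
\[
\|\NN(v+z)-\NN(v)\|\le C\rho^{2\mu+(\ell-1)\chi'}|z|,\qquad \chi'=\min\{\chi,a-\sigma\}.
\]
\item[(iii)] Under the assumptions of Theorem~\ref{th:scheme}, $\|\NN(v+z)-\NN(v)\|\le C\rho|z|$ if $|z|=\OO(\rho^{\bar p-1})$.
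\end{enumerate}
\end{lemma}

\begin{proof}
Write \eqref{eq:identity} as
\[
\NN=\tau^\ell\sum_{k\geq1}c_kD_ke_k,\qquad c_k=-\frac{\ell d_k}{1+\tau^\ell S}\int_0^1(X^2+\xi D_k)^{-\ell-1}\dd\xi .
\]
This is a locally Lipschitz function of the data, since $\ell\ge1$. Let a dot denote the derivative along a curve of data on which $E=o(X)$, and put $E'=\max_k\|e_k(\dot v)\|$. As $|v|\le CX$, we have
\[
|c_k|\le CX^{-2\ell-2},\quad |\dot c_k|\le CX^{-2\ell-3}|\dot v|,\quad |D_k|\le CXE,\quad |\dot D_k|\le C(E|\dot v|+XE').
\]
Hence, almost everywhere,
\begin{equation}\label{eq:deriv}
\|\dot\NN\|\le C\Big(\gamma_0^\ell\frac{EE'}{X}+\gamma_0^\ell\frac{E^2|\dot v|}{X^2}+\gamma_0^{\ell-1}\frac{E^2|\dot T|}{X^3}\Big).
\end{equation}

(i) Along $v(x)$, the derivative $\dot v$ is the data of $u'$, so $E'\le C\rho^r$. Let $b_i=\rho^iu^{(i)}(x)$. The coefficient of $y^i$ in $\Popt$ is $b_i/i!+\OO(\rho^{G+1})$, so $|b_i|\le CX$ for $1\le i\le r$. Put $B=\sum_{i=1}^{r-1}|b_i'|$ and $Y=1+B/X$. Then $|\dot v|\le C(B+\rho^r)\le CXY$, and $B\le CX/\rho$ because $b_i'=b_{i+1}/\rho$.

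The coefficients of $y^i$ in $\Pi_0v$ and $\Pi_0\dot v$ are thus bounded by $C\min\{\rho^i,X\}$ and $CY\min\{\rho^i,X\}$. In each nonzero term of $\dot T=2T(v,\dot v)$ at most one of the two degrees is less than $r$. So \eqref{eq:comp} and \eqref{eq:thetaT} give $|\dot T|\le CY\rho^{\vartheta(T)}X/\sqrt\epsilon\le CY\rho^\chi X^2$. Also $\gamma_0\le C\rho^\chi$ by Lemma~\ref{lem:size}. Now \eqref{eq:deriv} becomes
\[
\|\dot\NN\|\le C\rho^{\ell\chi}\Big(\frac{\rho^{2r}}X+\frac{E^2B}{X^2}\Big).
\]
We have $E\le C\rho^r(|u^{(r)}|+\rho)$, and hence $E^2\le C\rho^{2r}(|u^{(r)}|+\rho)$. Using also $\rho B\le CX$ and $b_i^2+\epsilon\le CX^2$, we arrive at
\[
\|\dot\NN\|\le C\rho^{\bar q}\bigg(1+|u^{(r)}|\sum_{i=1}^{r-1}\Big|\frac{\mathrm d}{\mathrm dx}\arctan\frac{b_i}{\sqrt\epsilon}\Big|\bigg).
\]
Let $J$ be a connected component of $\{u^{(r)}\ne0\}$ on the circle. By Rolle's theorem, $b_i'$ has fewer than $r$ zeros in $J$. The variation of the arctangent on $J$ is therefore at most $r\pi$. The function $u^{(r)}$ has zero mean, so $J$ is an arc at whose ends $u^{(r)}$ vanishes. Hence $\sum_J\sup_J|u^{(r)}|\le\int_0^1|u^{(r+1)}|\dd x$, and (i) follows.

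(ii) On the segment from $v$ to $v+z$ we have $E\le C\rho^r$, and $X$ changes by a factor $1+o(1)$. Moreover $E'\le C|z|$ and $|\dot T|\le CX|z|$. The last bound gives $\gamma_0\le C(\rho^\chi+\rho^{a-\sigma})\le C\rho^{\chi'}$ on the segment. Since $E/X\le C\rho^\mu$, \eqref{eq:deriv} yields
\[
\|\dot\NN\|\le C\big(\rho^{\mu+\ell\chi'}+\rho^{2\mu+(\ell-1)\chi'}\big)|z| .
\]
The second term dominates, because $\chi'\ge\mu$.

(iii) Take $a=\bar p-1$. If $\mh\le2r-1$, the exponent in (ii) is at least $2\mu\ge1$. Otherwise $\mu+\ell\chi\ge r-1$ and $a=2r-2$. If $r\ge3$, then $\ell\chi\ge(\mu+\ell\chi)/2\ge1$ and $a-\sigma\ge1$, so the exponent is at least $\ell\chi'\ge1$. If $r=2$ and $T(\Hom1,\Hom2)\ne0$, then $\chi'=\chi=\mu$, and the exponent is $\mu+\ell\chi\ge1$. In the remaining case $r=2$, $T$ is a multiple of $T_\Delta$, and $\chi=2\mu$. Then $\tau\le CE^2$ and $|\dot T|\le CE|z|$, and \eqref{eq:deriv} gives $\|\dot\NN\|\le C\rho^{(2\ell+1)\mu}|z|\le C\rho|z|$.
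\end{proof}

\subsection{Error estimate}

Let $(L^\mp z)_{j+1/2}$ be the left and right interface values given by $\Popt$. Let $(\mathcal Cz)_j$ and $(\mathcal Dz)_j$ be the increments across the cell $j$ of $\frac12(L^-+L^+)z$ and $\frac12(L^--L^+)z$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:stab}
Let $a(t,x)$ and $\alpha(t,x)>0$ be real, Lipschitz and $1$-periodic in $x$, for $0\le t\le t_f$. Let $w$ be the periodic solution of
\[
\frac{\mathrm dw_j}{\mathrm dt}+\frac{a(t,x_j)(\mathcal Cw)_j+\alpha(t,x_j)(\mathcal Dw)_j}{\rho}=b_j(t),\qquad w(0)=0,
\]
with $b$ continuous and periodic. Then
\[
\|w(t)\|_1\le C\int_0^t\|b(t')\|_1\dd t',\qquad \|w(t)\|_\infty\le C\rho^{-1+1/(2r)}\max_{t'\le t}\|b(t')\|_1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:scheme}]
Let $u(t,x)+\eta^\mp(t,x)$ be the value at $x$ reconstructed from exact averages in the cell centred at $x\mp\rho/2$. The error of $\Popt$ is linear in $u$ and commutes with $\partial_x$, so this error and its derivative are both $\OO(\rho^{2r-1})$. By Theorem~\ref{th:main} and Lemma~\ref{lem:reg}(i), the maximum and the total variation of $\eta^\pm$ are $\OO(\rho^{\bar p})$. The flux error is
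\[
\tfrac12\sum_\pm\int_0^1f'(u+\xi\eta^\pm)\dd\xi\;\eta^\pm-\tfrac12\alpha(u+\eta^-,u+\eta^+)(\eta^+-\eta^-).
\]
By the product rule, its total variation is $\OO(\rho^{\bar p})$ as well. So $\bar u$ satisfies \eqref{eq:scheme} up to a residual that is $\OO(\rho^{\bar p})$ in the norm $\|\cdot\|_1$.

Let $z=U-\bar u$, and work on the maximal time interval on which $\|z\|_\infty\le\rho^{\bar p-1}$. There $\eta^\pm$ and $z$ are $\OO(\rho)$. By Lemma~\ref{lem:reg}(iii), the numerical fluxes of $U$ and $\bar u$ at $x_{j+1/2}$ differ by
\[
\tfrac12f'(u)(L^-+L^+)z+\tfrac12\alpha(u,u)(L^--L^+)z+\OO(\rho)\sum_{|i-j|\le r}|z_i| ,
\]
with $u=u(t,x_{j+1/2})$. Put $w_j=R(u(t,x_j))^{-1}z_j$. The coefficients change by $\OO(\rho)$ across a stencil, and $\partial_tR(u)$ is bounded. Hence each component of $w$ satisfies the equation of Lemma~\ref{lem:stab}, where $a$ is an eigenvalue of $f'(u)$ and $\|b\|_1\le C(\|w\|_1+\rho^{\bar p})$.

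The first estimate of that lemma and Gronwall's inequality give $\|z\|_1\le C\rho^{\bar p}$. The second then gives $\|z\|_\infty\le C\rho^{\bar p-1+1/(2r)}$. For small $\rho$ this is less than $\frac12\rho^{\bar p-1}$, so the interval is all of $[0,t_f]$.
\end{proof}

\subsection{Sharpness for \CWENOZ5}

\begin{proposition}\label{prop:sharp}
Let $r=3$, $T=T^*$, $1\le\ell\le2$ and $2\le\mh<6$. Let $f(u)=u$ and $\alpha=1$, and let the initial datum be smooth, periodic and equal to $x^3$ near $0$. Then $\mathcal E_1=\max_t\|U-\bar u\|_1$ is $\OO(\rho^5)$ if and only if $\mh\le6-4/(2\ell+1)$. For $\ell=1$ and $\mh=5$, one has $\mathcal E_1\asymp\rho^{9/2}$.
\end{proposition}

\begin{proof}
The upper bounds are given by Theorem~\ref{th:scheme}. Assume that $q=3+(2\ell+1)\mu<5$, so that $\mu<2/3$, and put $\beta=1-\mu/2$. In a cell with $x_j-t=\rho^\beta Y$ and $Y$ bounded, the exact data are
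\[
v=3Y^2\rho^\sigma y+3Y\rho^{2+\beta}y^2+\rho^3y^3,\qquad 2+\beta>\sigma .
\]
Here $\tau=\rho^6|T^*(y^3)|$ and $e_k=\rho^3e_k(y^3)$. Let $\NN_j$ be the value of $\NN$ at the right edge of the cell. By \eqref{eq:exp} and \eqref{eq:values}, uniformly for bounded $Y$,
\[
\NN_j(\bar u)=\rho^q\big(h(Y)+o(1)\big),\qquad h(Y)=-\frac{6\ell\,|T^*(y^3)|^\ell\,(3d_1+\frac12d_2+d_3)\,Y^2}{(9Y^4+C_\epsilon)^{\ell+1}} .
\]
Since $h$ is not constant, there is $\Psi\in C_c^\infty(\mathbb R)$ with $\int\Psi'h=1$. Let $\Psi_j(t)=\Psi((x_j-t)/\rho^\beta)$ and $z=U-\bar u$. Near the support of $\Psi_j$, the polynomial $\Popt$ reproduces the exact solution. Summation by parts therefore gives
\[
\frac{\mathrm d}{\mathrm dt}\,\rho\sum_j\Psi_jz_j=\rho\sum_jz_j\Big(\frac{\mathrm d\Psi_j}{\mathrm dt}+\frac{((\mathcal C-\mathcal D)\Psi)_j}{\rho}\Big)+\sum_j(\Psi_{j+1}-\Psi_j)\NN_j(U).
\]
The bracket is $\OO(\rho^{5-6\beta})$, by fifth order consistency. With $\bar u$ in place of $U$, the last sum is a Riemann sum and equals $\rho^q(1+o(1))$. Suppose that $|\NN_j(U)-\NN_j(\bar u)|\le C\rho^{\delta}\sum_{|i-j|\le2}|z_i|$. Integration in time then yields
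\begin{equation}\label{eq:dual}
\rho^q\le C\,\mathcal E_1\big(1+\rho^{5-6\beta}+\rho^{\delta-\beta}\big).
\end{equation}

If $\mathcal E_1=\OO(\rho^5)$, then $\|z\|_\infty=\OO(\rho^4)$, and Lemma~\ref{lem:reg}(ii) allows $\delta=2\ell\mu$. The three terms on the right of \eqref{eq:dual} have orders $5$, $4+3\mu$ and $4+(2\ell+\frac12)\mu$. All of these exceed $q$, since $\mu<2/3$ and $(2\ell-2)\mu<1$. This is a contradiction.

If $\ell=1$ and $\mh=5$, then $\beta=3/4$, and Theorem~\ref{th:scheme} and Lemma~\ref{lem:reg}(iii) allow $\delta=1$. So \eqref{eq:dual} gives $\mathcal E_1\ge c\rho^{9/2}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Formula \eqref{eq:q} gives the order in the maximum norm of every \CWENOZ\ reconstruction, by a finite algebraic computation. The order depends on $\tau$ through its size on the data for which an indicator is $\OO(\epsilon)$, and this is the quantity that an optimal $\tau$ should minimize. In one dimension, Theorem~\ref{th:scheme} carries the thresholds $\mh_0$ and $\mh_1$ over to the $L^1$ convergence of the scheme.

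Some questions remain open. We have not determined the best linear combination \eqref{eq:lin} when $2\ell<r-2$, and we have verified $T^*(y^r)\ne0$ only for $r\le4$. The convergence theorem is limited to semidiscrete schemes on uniform one-dimensional grids. Finally, all the results concern smooth data, and they do not compare the indicators near discontinuities.

\begin{thebibliography}{99}\small
\bibitem{ABBM} F. Ar\`andiga, A. Baeza, A.M. Belda, P. Mulet: Analysis of WENO schemes for full and global accuracy. SIAM J. Numer. Anal. 49, 893--915 (2011)
\bibitem{BBMZ1} A. Baeza, R. B\"urger, P. Mulet, D. Zor\'io: Central WENO schemes through a global average weight. J. Sci. Comput. 78, 499--530 (2019)
\bibitem{BBMZ2} A. Baeza, R. B\"urger, P. Mulet, D. Zor\'io: WENO reconstructions of unconditionally optimal high order. SIAM J. Numer. Anal. 57, 2760--2784 (2019)
\bibitem{BCCD} R. Borges, M. Carmona, B. Costa, W.S. Don: An improved weighted essentially non-oscillatory scheme for hyperbolic conservation laws. J. Comput. Phys. 227, 3191--3211 (2008)
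\bibitem{Cool} I. Cravero, G. Puppo, M. Semplice, G. Visconti: Cool WENO schemes. Comput. Fluids 169, 71--86 (2018)
\bibitem{CPSV} I. Cravero, G. Puppo, M. Semplice, G. Visconti: CWENO: uniformly accurate reconstructions for balance laws. Math. Comp. 87, 1689--1719 (2018)
\bibitem{CS} I. Cravero, M. Semplice: On the accuracy of WENO and CWENO reconstructions of third order on nonuniform meshes. J. Sci. Comput. 67, 1219--1246 (2016)
\bibitem{CSV} I. Cravero, M. Semplice, G. Visconti: Optimal definition of the nonlinear weights in multidimensional Central WENOZ reconstructions. SIAM J. Numer. Anal. 57, 2328--2358 (2019). Statements are quoted from arXiv:1811.08688 (November 2018)
\bibitem{DB} W.S. Don, R. Borges: Accuracy of the weighted essentially non-oscillatory conservative finite difference schemes. J. Comput. Phys. 250, 347--372 (2013)
\bibitem{FKP} U.S. Fjordholm, K.H. Karlsen, P.H.C. Pang: Convergent finite difference schemes for stochastic transport equations. arXiv:2309.02208
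\bibitem{JS} G.-S. Jiang, C.-W. Shu: Efficient implementation of weighted ENO schemes. J. Comput. Phys. 126, 202--228 (1996)
\bibitem{Kolb} O. Kolb: On the full and global accuracy of a compact third order WENO scheme. SIAM J. Numer. Anal. 52, 2335--2355 (2014)
\bibitem{LPR} D. Levy, G. Puppo, G. Russo: Compact central WENO schemes for multidimensional conservation laws. SIAM J. Sci. Comput. 22, 656--672 (2000)
\bibitem{LHYD} Q. Li, X. Huang, P. Yan, Y. Duan: Third-order scale-independent WENO-Z scheme achieving optimal order at critical points. arXiv:2107.13225
\bibitem{STP} M. Semplice, E. Travaglia, G. Puppo: One- and multi-dimensional CWENOZ reconstructions for implementing boundary conditions without ghost cells. arXiv:2103.12386
\bibitem{SV} M. Semplice, G. Visconti: Efficient implementation of adaptive order reconstructions. arXiv:1910.03559
\bibitem{Strang} G. Strang: Accurate partial difference methods II. Non-linear problems. Numer. Math. 6, 37--46 (1964)
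\bibitem{Thomee} V. Thom\'ee: Stability of difference schemes in the maximum-norm. J. Differential Equations 1, 273--292 (1965)
\bibitem{Wu} Y. Wu, X. Cheng, Y. Duan, L. Zhang, Q. Li, P. Yan, M. Wang: Accuracy analysis and optimization of scale-independent third-order WENO-Z scheme with critical-point accuracy preservation. arXiv:2509.08413
\bibitem{YC} N.K. Yamaleev, M.H. Carpenter: A systematic methodology for constructing high-order energy stable WENO schemes. J. Comput. Phys. 228, 4248--4272 (2009)
\end{thebibliography}

\appendix
\section{Stability of the linearized scheme}\label{app}

We prove Lemma~\ref{lem:stab}. For constant coefficients, the stability of dissipative schemes of odd order in these norms goes back to Thom\'ee \cite{Thomee}. We treat variable coefficients by the classical parametrix method; see \cite{FKP} for another semidiscrete use of it.

\paragraph{Symbols.}
The operator $\mathcal C$ is antisymmetric by reflection, and $L^\pm$ are exact on polynomials of degree $2r-2$. So $\mathcal C$ has symbol $\mathrm i\varphi(\xi)$, with $\varphi$ real and $\varphi(\xi)=\xi+\OO(\xi^{2r})$. The functional $L^+-L^-$ involves $2r$ cells and annihilates those polynomials. It is therefore a multiple of the difference of order $2r-1$. By Lagrange interpolation of the primitive, the coefficient of $z_{j+r}$ in $(L^+z)_{j+1/2}$ is $(-1)^{r-1}((r-1)!)^2/(2r-1)!$. Hence $\mathcal D$ has symbol
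\[
\psi(\xi)=\frac{((r-1)!)^2}{2\,(2r-1)!}\big(2\sin(\xi/2)\big)^{2r}\ge c\,\xi^{2r},\qquad|\xi|\le\pi .
\]

\paragraph{Frozen coefficients.}
Fix $t'$ and $k\in\mathbb Z$, and let $x(t)$ solve $\dot x=a(t,x)$ with $x(t')=x_k$. For $t\ge t'$, let $\Gamma_{jk}(t,t')$, $j\in\mathbb Z$, solve the homogeneous equation with coefficients $a(t,x(t))$ and $\alpha(t,x(t))$, starting from $\Gamma_{jk}(t',t')=\delta_{jk}$. Put
\[
A=\frac{x(t)-x_k}{\rho},\qquad B=\frac1\rho\int_{t'}^t\alpha(\xi,x(\xi))\dd\xi,\qquad j_0=\lfloor A\rfloor,\qquad s=(1+B)^{1/(2r)} .
\]
Then $|A|\le CB$ and $B\asymp(t-t')/\rho$, and
\[
\Gamma_{k+j_0+l,\,k}=\frac1{2\pi}\int_{-\pi}^\pi e^{\mathrm il\xi}\,\hat\Gamma(\xi)\dd\xi,\qquad
\hat\Gamma(\xi)=\exp\big(\mathrm ij_0\xi-\mathrm iA\varphi(\xi)-B\psi(\xi)\big).
\]
For $\nu=1,2,3$, the $\nu$th derivative of the exponent is bounded by $C(1+B|\xi|^{2r-\nu})$. Hence, for $0\le\nu\le3$ and $|\xi|\le\pi$,
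\[
|\partial_\xi^\nu\hat\Gamma|\le Cs^\nu e^{-c(s\xi)^{2r}},\qquad \big|\partial_\xi^\nu\big((e^{\mathrm i\xi}-1)\hat\Gamma\big)\big|\le Cs^{\nu-1}e^{-c(s\xi)^{2r}} .
\]
These functions are periodic. Estimating the integral directly and after three integrations by parts, we find, with $l=j-k-j_0$,
\begin{equation}\label{eq:green}
|\Gamma_{jk}|\le\frac{C}{s\,(1+|l|/s)^{3}},\qquad |\Gamma_{j+1,k}-\Gamma_{jk}|\le\frac{C}{s^2(1+|l|/s)^{3}} .
\end{equation}

\paragraph{Variable coefficients.}
Inserting $\Gamma$ in the true equation leaves the residual
\[
\mathcal R_{jk}=\frac{a(t,x_j)-a(t,x(t))}{\rho}(\mathcal C\Gamma)_{jk}+\frac{\alpha(t,x_j)-\alpha(t,x(t))}{\rho}(\mathcal D\Gamma)_{jk}.
\]
Both quotients are bounded by $C(1+|l|)$, and $\mathcal C$ and $\mathcal D$ are finite combinations of shifted first differences. By \eqref{eq:green}, $\sum_j(|\Gamma_{jk}|+|\mathcal R_{jk}|)\le C$. The two matrices are invariant under $(j,k)\mapsto(j+N,k+N)$. They thus act on periodic sequences, with uniformly bounded norms for $\|\cdot\|_1$. Since $s\le CN$, the sum of the first bound in \eqref{eq:green} over a residue class modulo $N$ is at most $C/s$. So, for periodic $\zeta$,
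\begin{equation}\label{eq:smooth}
\|\Gamma(t,t')\zeta\|_\infty\le C\rho^{-1}\big(1+(t-t')/\rho\big)^{-1/(2r)}\|\zeta\|_1 .
\end{equation}

Let $\zeta$ solve the Volterra equation $\zeta(t)+\int_0^t\mathcal R(t,t')\zeta(t')\dd t'=b(t)$. Gronwall's inequality gives $\|\zeta(t)\|_1\le\|b(t)\|_1+C\int_0^t\|b\|_1\dd t'$. By differentiation and uniqueness, $w(t)=\int_0^t\Gamma(t,t')\zeta(t')\dd t'$. The first estimate of Lemma~\ref{lem:stab} follows from the boundedness of $\Gamma$, and the second by integrating \eqref{eq:smooth} in $t'$. \qed

\end{document}
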